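\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Collective excitations of trapped boson-fermion mixtures in the collisional regime at arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hydrodynamic modes of a boson-fermion mixture in spherical harmonic traps at $T=0$, in the Thomas-Fermi approximation and without expanding in the boson-fermion coupling. For a mixed core inside a Fermi shell we derive a secular equation in the form of an explicit continued fraction. It gives the whole spectrum exactly on the line of the phase diagram where the fermion density in the core is flat, up to the limit of linear stability. Off this line its roots bound every frequency from above and below. For a small core we give the condensate modes in closed form, including the inertia of the fermions. Finally, we determine all the surface modes of large angular momentum, with their leading corrections, in both mixed and demixed states.
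\end{abstract}

\section{Introduction}

Degenerate mixtures of bosonic and fermionic atoms have been available in the laboratory since 2001 \cite{first}. Experiments have since measured coupled dipole oscillations of Bose and Fermi superfluids \cite{paris} and have followed a condensate in a Fermi sea through phase separation \cite{inns}. Collective frequencies are among the most precise observables in these systems, and Feshbach resonances allow them to be measured well outside the range of perturbation theory.

The equilibrium states have been studied in detail \cite{molmer,vps,ufrecht}, but less is known analytically about the dynamics. For the collisional regime Minguzzi and Tosi \cite{mt} treated sound in the uniform mixture and the nodeless surface modes, the latter to first order in the coupling and for equal trap frequencies. Stronger coupling has been treated numerically \cite{cmt}, by scaling ansatzes \cite{liu,wen}, or by letting the fermions follow the condensate adiabatically \cite{belemuk,huang}. For equal trap frequencies the in-phase dipole and quadrupole modes are known exactly \cite{mt,liu}. Van Schaeybroeck and Lazarides \cite{vsl} solved the fully segregated mixture, in which each region holds a single fluid. Binary condensates have been solved when they are segregated \cite{sc} or have a common boundary \cite{gw}. To our knowledge no exact spectrum has been given for interacting Bose and Fermi clouds that overlap in a three-dimensional trap.

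We first put the equations of Ref.~\cite{mt} in a variational form which also covers demixed states. We then report three results: an exact secular equation for a mixed core, with two-sided bounds away from the solvable line; a closed formula for the modes of a small condensate; and the complete surface spectrum at large angular momentum. The proofs are given in the Appendices.

The masses and trap frequencies are arbitrary throughout. The boson-boson interaction is repulsive, while the boson-fermion interaction may have either sign.

\section{Equilibrium profiles and equations of motion}

The two species $\sigma=b,f$ are confined by potentials $V_\sigma=k_\sigma r^2/2$, with $k_\sigma=m_\sigma\omega_\sigma^2$. The energy density is
\begin{equation}
{\cal E}=\tfrac12 g n_b^2+f n_bn_f+\tfrac35 A n_f^{5/3},
\end{equation}
where $g>0$, $f\ne0$ and $A=\hbar^2(6\pi^2)^{2/3}/2m_f$. At equilibrium $\partial{\cal E}/\partial n_\sigma=\mu_\sigma-V_\sigma$ wherever species $\sigma$ is present. We write $k=(k_b,k_f)$, and similarly for other pairs, and set
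\begin{equation}
h=\tfrac23An_f^{-1/3},\qquad \gamma=\frac{fk_b}{gk_f}.
\end{equation}

\subsection{Shell structure}

A spherical equilibrium consists of mixed, pure Bose and pure Fermi shells. Their compressibility matrices are, respectively,
\begin{equation}
\chi=\frac1{gh-f^2}\begin{pmatrix}h&-f\\-f&g\end{pmatrix},\qquad
\begin{pmatrix}1/g&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&1/h\end{pmatrix},
\end{equation}
and in each shell
\begin{equation}
dn_\sigma/dr=-r(\chi k)_\sigma . \label{grad}
\end{equation}
We distinguish two kinds of shell boundary $r=R$, and near each we use $x=1-r^2/R^2$.

At an {\it edge} one density $n_\sigma$ goes continuously to zero. The other species is either absent or has a continuous positive density. We require that $\omega_e^2=\lim(\chi k)_\sigma/(m_\sigma\chi_{\sigma\sigma})$ be non-zero. Then $n_\sigma\sim|x|^\nu$, with $\nu=1$ for bosons and $\nu=3/2$ for fermions. The species lies inside the edge if $\omega_e^2>0$ and outside it if $\omega_e^2<0$.

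At an {\it interface} the densities jump by $\Delta=n^--n^+$, where $-$ and $+$ denote the inner and outer limits. The pressure is continuous, and we require $k\cdot\Delta>0$.

We call an equilibrium {\it regular} if it has finitely many shells bounded by edges or interfaces, if the densities of the species present in a shell tend to zero only at edges, and if $f^2/gh<1$ on every mixed shell including its boundary. Only regular equilibria are considered below. They may be metastable.

For $f>0$ this restriction is mild. The ground state follows a straight line in the plane of the local chemical potentials, where the uniform phases are separated by finitely many algebraic arcs \cite{vps}. It is regular unless the line starts on an arc, is tangent to one, or meets one of their end points. At given couplings and traps this excludes only finitely many curves in the $(\mu_b,\mu_f)$ plane.

\subsection{Eigenvalue problem}

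Let $u_\sigma$ be the fluctuation of the local chemical potential, so that the density fluctuation is $\chi u$. At frequency $\Omega$ the linearized equations of Ref.~\cite{mt} read
\begin{equation}
-\nabla\cdot(n_\sigma\nabla u_\sigma)=m_\sigma\Omega^2(\chi u)_\sigma . \label{eom}
\end{equation}
They rest on local equilibrium, which we impose at interfaces as well. Thus $u_\sigma$ is continuous if species $\sigma$ is present on both sides, and the pressures balance at the displaced position $R+\zeta$. By the Gibbs-Duhem relation the latter condition is $\Delta\cdot(u-\zeta Rk)=0$. The displacement carries a surface density $\zeta\Delta$. Hence Eq.~(\ref{eom}) holds across the interface if we add to $\chi_{\sigma\sigma'}$ the term
\begin{equation}
\frac{\Delta_\sigma\Delta_{\sigma'}}{R\,k\cdot\Delta}\,\delta(r-R). \label{atom}
\end{equation}

The eigenvalues $\Omega^2$ are the stationary values of $K/M$, where
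\begin{equation}
K[u]=\sum_\sigma\int\frac{n_\sigma}{m_\sigma}|\nabla u_\sigma|^2d{\bf r},\qquad
M[u]=\int u\cdot\chi u\,d{\bf r}
\end{equation}
are required to be finite. Near an edge a bound on $K+M$ bounds $u_\sigma^2$ by a multiple of $|\ln|x||$ for $\nu=1$, and of $|x|^{-1/2}$ for $\nu=3/2$. These are integrable against $\chi_{\sigma\sigma}\sim|x|^{\nu-1}$. With Rellich's theorem away from the edges, this shows that $M$ is compact relative to $K+M$. The spectrum is therefore discrete and obeys the min-max principle. We work at fixed angular momentum $l$ and leave a real normalized harmonic $Y_{lm}$ understood.

We shall need the modes of a single cloud \cite{stringari,amoruso}. With $r$ in units of $R$, and $s=l$ or $s=-l-1$, put
\begin{equation}
Z_n^{(\nu)}=r^s\,\hyp(-n,n+s+\nu+\tfrac12;\nu;x),\qquad
\eps_n^{(\nu)}=s+\frac{2n}{\nu}\left(n+s+\nu+\tfrac12\right).
\end{equation}
By the hypergeometric equation,
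\begin{equation}
-\frac{x}{2\nu|x|^\nu}\nabla\cdot\left(|x|^\nu\nabla Z_n^{(\nu)}\right)=\eps_n^{(\nu)}Z_n^{(\nu)} . \label{free}
\end{equation}
We take $s=l$ if the species lies inside its edge and $s=-l-1$ if it lies outside. For $\nu=1$ we drop the superscript and define
\begin{equation}
\alpha_n=2n+s+\tfrac32,\qquad \bar x_n=\frac{2\eps_n+1}{2(\alpha_n^2-1)} .
\end{equation}

\subsection{Scaling parameters}

Consider a bosonic edge lying inside the Fermi cloud. With $h$ and $n_f$ evaluated at the edge, we define
\begin{equation}
\lambda=\frac{f^2}{gh},\quad \theta=\frac\lambda\gamma,\quad
\rho=\frac{V_f(R)}{An_f^{2/3}},\quad
\omega_*^2=(1-\theta)\omega_b^2,\quad
\beta=\frac{3\rho\,\omega_*^2}{(1-\lambda)\omega_f^2}. \label{par}
\end{equation}
The coupling $\lambda$ runs from 0 to the linear stability limit $\lambda=1$. For this edge $\omega_e^2=\omega_*^2$.

Let $P=[n_f(r)/n_f(R)]^{1/3}$. The equilibrium conditions give $P^2=1+\rho x$ on the pure side, and
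\begin{equation}
P^2-1-\tfrac23\lambda(P^3-1)=(1-\gamma)\rho x \label{P}
\end{equation}
on the mixed side. There we also set
\begin{equation}
C=\frac{1-\lambda}{1-\lambda P},\qquad
Q=\frac{2g(1-\lambda)\,n_b}{m_b\omega_*^2R^2}=\int_0^xC\,\frac{1-\theta P}{1-\theta}\,dx , \label{CQ}
\end{equation}
the last equality following from Eq.~(\ref{grad}).

We measure $r$ in units of $R$ and put $u=u_b$ and $v=fu_f/h(R)$. Then $z=\Omega^2/\omega_*^2$ is a stationary value of $\hat K/\hat M$, where in the two shells adjoining the edge
\begin{align}
\hat K&=\frac12\int_bQ|\nabla u|^2+\frac1{\beta\lambda}\int P^3|\nabla v|^2, \label{Khat}\\
\hat M&=\int_bC(u-Pv)^2+\frac{1-\lambda}\lambda\int Pv^2 . \label{Mhat}
\end{align}
Here $\int_b$ extends over the side occupied by the bosons.

\section{Small amplitude oscillations at arbitrary coupling}

\subsection{Mixed core of any size}

Let a mixed core $r<R$ be surrounded by a Fermi shell $R<r<R_f$. Then $s=l$ and $\rho=R^2/(R_f^2-R^2)$. Define $q$ by $\Omega^2/\omega_f^2=l+\frac43q(q+l+2)$. The shell enters through
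\begin{align}
F&=\hyp\Big(-q,\,q+l+2;\,\tfrac32;\,\frac1{1+\rho}\Big),\\
H&=\frac\rho{1+\rho}\Big(\frac{\Omega^2}{\omega_f^2}-l\Big)\,
\hyp\Big(1-q,\,q+l+3;\,\tfrac52;\,\frac1{1+\rho}\Big),
\end{align}
and the core through the following polynomials in $z$:
\begin{equation}
p_n=\frac{\beta z\,[\eps_n-(1-\lambda)z]}{4\alpha_n(\eps_n+1)},\qquad
d_n=\frac{\eps_n-z}{\eps_n+1}-\frac{2\alpha_np_n}{\alpha_n^2-1},\qquad
e_n=\frac{p_np_{n+1}}{(\alpha_n+1)^2}.
\end{equation}
Let $W_n$ be obtained from $W_n=d_nW_{n+1}-e_nW_{n+2}$, by starting with $W_{N+1}=1$, $W_{N+2}=0$ and letting $N\to\infty$. This limit exists for every $z$.

For $\gamma=1$ the fermion density in the core is uniform \cite{molmer}. This is the border between regions I and II of the phase diagram of Ref.~\cite{mt}. We show in Appendix B that {\it for $\gamma=1$, any $l\ge0$, any $\rho>0$ and any $0<\lambda<1$, the non-zero eigenfrequencies are exactly the positive roots of}
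\begin{equation}
HW_0+2p_0\Big(F+\frac H{2l+1}\Big)W_1=0 . \label{sec}
\end{equation}
The eigenfunctions are given there as well. Where $HW_1\neq0$, Eq.~(\ref{sec}) takes the form
\begin{equation}
2p_0\Big(\frac FH+\frac1{2l+1}\Big)+d_0-\cfrac{e_0}{d_1-\cfrac{e_1}{d_2-\cdots}}=0 . \label{cf}
\end{equation}
Truncating the fraction at level $N$ produces an error $O({\rm const}^N/(N!)^4)$ at fixed parameters and frequency. As a check, for $\omega_b=\omega_f$ both $H$ and $p_0$ vanish at $\Omega^2=l\omega_b^2$. This root is the Kohn mode for $l=1$ and the exact mode of Liu and Hu \cite{liu} for $l=2$.

Equation (\ref{sec}) also controls the spectrum for $\gamma\ne1$, including attractive coupling. Let $\tilde\Omega_1\le\tilde\Omega_2\le\dots$ be its positive roots for the parameters (\ref{par}), each counted once per independent solution of the linear system (\ref{sys1})--(\ref{sys2}). Let $P_0$, $C_0$ and $Q_0$ be the values of $P$, $C$ and $Q$ at the trap centre. Then {\it the $j$-th non-zero eigenfrequency satisfies, for all $j$ and $l$,}
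\begin{equation}
\frac{\min(1,Q_0,P_0^3)}{\max(1,P_0C_0)}\le\frac{\Omega_j^2}{\tilde\Omega_j^2}\le
\frac{\max(1,Q_0,P_0^3)}{\min(1,P_0C_0)} . \label{bounds}
\end{equation}
By Eq.~(\ref{P}) both bounds are $1+O(|1-\gamma|\rho)$ when $|1-\gamma|\rho$ is small and $\lambda$ and $\theta$ stay away from 1. They remain valid at resonances between the two clouds.

\subsection{Small mixed core}

The variation of the Fermi density inside the condensate is described to first order by
\begin{equation}
a_1=-\frac{\theta\tau}{1-\theta},\qquad a_2=\frac{\lambda\tau}{1-\lambda},\qquad
\tau=\frac{(1-\gamma)\rho}{2(1-\lambda)} .
\end{equation}
Let $\rho\to0$ at fixed $\lambda<1$, $\theta<1$ and trap frequencies. Fix $(n,l)\ne(0,0)$, and assume that $\omega_*^2\eps_n$ differs from all the free Fermi eigenvalues $\omega_f^2\eps_{n'}^{(3/2)}$ with the same $l$. Then {\it the condensate mode $(n,l)$ has}
\begin{equation}
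\frac{\Omega^2}{\omega_*^2}=\eps_n+\frac{a_1-a_2}2\,\eps_n\bar x_n
+\frac{a_1+a_2}2\Big(1-\frac52\bar x_n\Big)
-\frac{\beta\lambda\,\eps_n^2}{2(\alpha_n^2-1)}+O(\rho^2). \label{small}
\end{equation}
The proof is in Appendix C.

The first term is Stringari's spectrum \cite{stringari} with the known buoyancy factor $1-\theta$ \cite{paris,huang}. The remaining terms are of order $(R/R_f)^2$ and contain the coupling to all orders. The last one is due to the inertia of the displaced fermions and is absent from adiabatic treatments. For $\gamma=1$ it is the only correction, and it agrees with the root of $d_n=0$ to first order in $\beta$.

\subsection{Surface modes in mixed and demixed states}

We now take any regular equilibrium and let $l\to\infty$ at fixed $n=0,1,2,\dots$. Each shell boundary carries its own branches.

(i) An edge of species $\sigma$ facing the vacuum carries the free ladder
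\begin{equation}
\Omega^2=\omega_\sigma^2\eps_n^{(\nu)}+O(l^{-N})\quad\mbox{for every }N. \label{s1}
\end{equation}

(ii) A bosonic edge inside the Fermi cloud carries the ladder
\begin{equation}
\Omega^2=\omega_*^2\Big[\eps_n+(2n^2+2n+1)a_1-2n(n+1)a_2-\tfrac12\beta\lambda(2n+1)^2\Big]+O(l^{-1}). \label{s2}
\end{equation}

(iii) A fermionic edge inside the condensate carries the ladder
\begin{equation}
\Omega^2=|1-\gamma|\,\omega_f^2\Big[\big(1+\tfrac43n\big)l-\kappa J_n\sqrt l\,\Big]+O(1), \label{s3}
\end{equation}
where, with $L=L_n^{(1/2)}(y)$ a Laguerre polynomial,
\begin{equation}
\kappa=\frac{3f^2}{2g}\sqrt{\frac{|1-\gamma|V_f(R)}{A^3}},\qquad
J_n=\frac{4\,n!}{3\,\Gamma(n+\frac32)}\int_0^\infty\big(\tfrac43nyL^2-y^2L'^2\big)e^{-y}dy .
\end{equation}
Thus $J_0=0$ and $J_1=16/(9\sqrt\pi)$. For $n=0$ one has more precisely $\Omega^2=(1-\gamma)\omega_f^2s+O(l^{-1/2})$.

(iv) An interface carries a single branch. With
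\begin{equation}
c_\sigma=\frac{m_\sigma\Delta_\sigma}{n_\sigma^-+n_\sigma^+},\qquad I=c\cdot\Delta,\qquad
\omega_i^2=\frac{k\cdot\Delta}I,
\end{equation}
its dispersion relation is
\begin{equation}
\frac{\Omega^2}{\omega_i^2}=l+\frac1I\sum_\sigma\frac{c_\sigma^2}{m_\sigma}
\Big[n_\sigma^++\frac{R^2}2\big((\chi^--\chi^+)k\big)_\sigma\Big]
-\frac{\omega_i^2R^2}{2I}\,c\cdot(\chi^-+\chi^+)c+O(l^{-1}). \label{s4}
\end{equation}

{\it This list is complete.} Call $\lim\Omega^2/l$ the slope of a branch, and let $\Lambda$ be any constant which is not a slope. For all large $l$, the eigenvalues below $\Lambda l$ are precisely the listed ones with slope below $\Lambda$, each occurring once for each $m$. These statements are proved in Appendix C.

For a condensate, the leading term of (i) is the surface spectrum of Al Khawaja {\it et al.}~\cite{aps}. Between two pure phases, the leading term of (iv) is the classical law for interfacial gravity waves, and the dispersion relation of a Bose core in a Fermi shell is known at all $l$ \cite{vsl}. Equation (\ref{s4}) covers in addition the interface between a mixed phase and a pure Fermi phase. Fermions flow through such an interface, much as mass does in the crystallization waves of helium \cite{ap}. Their inertia is therefore $m_f\Delta_f^2/(n_f^-+n_f^+)$, instead of the value $m_f(n_f^-+n_f^+)$ for an impermeable surface.

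\section{Summary and discussion}

The surface-mode calculation of Ref.~\cite{mt} required weak coupling, equal trap frequencies, a mixed state and $n=0$. Equations (\ref{s1})--(\ref{s4}) remove all four restrictions at large $l$. They also show that the spectrum distinguishes the two kinds of boundary, since an edge supports an infinite ladder with $\Omega^2\propto l$ and an interface supports one such branch. For a mixed core inside a Fermi shell the low multipoles are covered as well: exactly at $\gamma=1$, by Eq.~(\ref{small}) for a small core, and by the bounds (\ref{bounds}) in general.

We have not obtained an exact solution for clouds of comparable size with $\gamma\ne1$, where the bounds can be wide, nor for the low multipoles of other shell structures. All results refer to collisional Thomas-Fermi hydrodynamics. In a finite cloud the large-$l$ formulae apply only while quantum pressure and surface tension are negligible on the length $R/l$, and while collisions maintain local equilibrium on that length.

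\appendix

\section{Polynomial identities}

First take $s=l$. Then $Z_n=r^lP_n^{(0,l+1/2)}(2r^2-1)$ in terms of Jacobi polynomials. These functions are complete and orthogonal on the unit ball, with $Z_n(1)=1$ and $\int_bZ_n^2=1/(2\alpha_n)$. The diagonal coefficient of the Jacobi recurrence \cite{szego} gives $(s+\frac12)^2/(\alpha_n^2-1)$ for the mean of $2r^2-1$. This yields the first of the relations
\begin{equation}
\int_bxZ_n^2=\bar x_n\int_bZ_n^2,\qquad
\frac12\int_bx^2|\nabla Z_n|^2=\Big[\big(\eps_n-\tfrac52\big)\bar x_n+1\Big]\int_bZ_n^2 . \label{mom}
\end{equation}
The second follows on multiplying Eq.~(\ref{free}) by $xZ_n$, integrating by parts and using $\nabla^2x^2=8-20x$.

Let $\Phi_n$ be the decaying solution of $-\nabla^2\Phi_n=Z_n$, with the source restricted to the ball. By orthogonality to $Z_0=r^s$, on the source-free side
\begin{equation}
\Phi_n=\frac{\delta_{n0}\,r^{-s-1}}{4\alpha_0(\alpha_0-1)} . \label{out}
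\end{equation}
On the side of the source we have, with $Z_{-1}=0$,
\begin{equation}
\Phi_n=\frac1{4\alpha_n}\Big[\frac{Z_n-Z_{n+1}}{\alpha_n+1}+\frac{Z_n-Z_{n-1}}{\alpha_n-1}\Big]. \label{newton}
\end{equation}
This is the analogue for the ball of a known identity for Zernike polynomials on the disk \cite{janssen}. To prove it, note that $r^{-l}\Phi_n$ is a polynomial of degree $n+1$ in $r^2$. The inverse Laplacian is symmetric, so only $Z_n$ and $Z_{n\pm1}$ occur. The leading coefficients of $Z_{n+1}$ and $Z_n$ have the ratio $\alpha_n(\alpha_n+1)/[(n+1)(n+\alpha_0)]$, and $\nabla^2r^{l+2n+2}=4(n+1)(n+\alpha_0)r^{l+2n}$. This fixes the coefficient of $Z_{n+1}$. Symmetry and the norms fix that of $Z_{n-1}$, and continuity with Eq.~(\ref{out}) fixes that of $Z_n$. In particular
\begin{equation}
\int|\nabla\Phi_n|^2=\int_bZ_n\Phi_n=\frac1{2(\alpha_n^2-1)}\int_bZ_n^2 . \label{back}
\end{equation}

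After division by $r^s$, the Jacobi recurrence and the Poisson equation for (\ref{newton}) are identities rational in $s$. So is the matching of value and slope with (\ref{out}) at $r=1$. They therefore hold also for $s=-l-1$, with the source in $r>1$. For large $l$ the functions $Z_n$ and $Z_{n\pm1}$ are orthogonal on that domain by Eq.~(\ref{free}). Equations (\ref{mom}) and (\ref{back}) then follow in the same way.

\section{Calculation of the secular equation and of the bounds}

Set $P=C=1$ and $Q=x$ inside the core in Eqs.~(\ref{Khat}) and (\ref{Mhat}). For $\gamma=1$ this involves no approximation. The equations in the core become
\begin{equation}
-\tfrac12\nabla\cdot(x\nabla u)=z(u-v),\qquad -\nabla^2v=\beta z(v-\lambda u), \label{core}
\end{equation}
and $v$ and $v'$ are continuous at $r=1$. We reduce them to a three-term recurrence, as is done classically for the spheroidal and tidal equations.

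For $z\neq0$, projecting the first equation on the $Z_n$ shows that
\begin{equation}
u=-z\sum_{n\ge0}\frac{t_nZ_n}{\eps_n+1},\qquad v=\sum_{n\ge0}\frac{\eps_n-z}{\eps_n+1}\,t_nZ_n \label{series}
\end{equation}
for some coefficients $t_n$. Since $v$ is square integrable, $t_n=O(\sqrt n)$. The source in the second equation is $\sum4\alpha_np_nt_nZ_n$, so that
\begin{equation}
v=\sum_{n\ge0}4\alpha_np_nt_n\Phi_n+Dr^l \label{vphi}
\end{equation}
with a constant $D$. By Eq.~(\ref{out}),
\[
v(1)=D+\frac{2p_0t_0}{2l+1},\qquad v'(1)-lv(1)=-2p_0t_0 .
\]

In the shell the equation is hypergeometric, with exponents $0$ and $-\frac12$ at $R_f$. Only the first gives a finite $K$. Hence
\[
v=t_{-1}\,r^l\,\hyp\Big(-q,\,q+l+2;\,\tfrac32;\,1-\frac{\rho r^2}{1+\rho}\Big)
\]
with an amplitude $t_{-1}$, and so $v(1)=Ft_{-1}$ and $v'(1)-lv(1)=Ht_{-1}$. We match these values to those of the core, and compare (\ref{series}) with (\ref{vphi}) by means of Eq.~(\ref{newton}). With $p_{-1}=0$ the result is
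\begin{gather}
Ht_{-1}+2p_0t_0=0, \label{sys1}\\
\frac{p_{n-1}t_{n-1}}{\alpha_n-1}+d_nt_n+\frac{p_{n+1}t_{n+1}}{\alpha_n+1}
=\delta_{n0}\Big(F+\frac H{2l+1}\Big)t_{-1}\qquad(n\ge0). \label{sys2}
\end{gather}

Both $d_n-1$ and the off-diagonal entries are $O(n^{-2})$. For large $n$ this gives $|t_n|\le{\rm const}\cdot n^{-2}(|t_{n-1}|+|t_{n+1}|)$. By iteration, a polynomially bounded solution decays faster than any power. Conversely, for such a solution the series (\ref{series}) converge with all derivatives on the closed ball, because the derivatives of $Z_n$ grow polynomially in $n$. All the steps can then be reversed. The modes thus correspond one-to-one to the square-summable solutions of (\ref{sys1})--(\ref{sys2}).

The matrix of this system differs from the identity by absolutely summable entries, hence by a trace-class operator. The determinant of such a matrix is the limit of those of its finite sections, and it vanishes if and only if there is a square-summable null vector \cite{simon}. The determinant of the block with indices $\ge n$ is $W_n$. Expansion along the first row gives Eq.~(\ref{sec}).

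Successive approximants of the fraction in Eq.~(\ref{cf}) differ, up to a sign, by $e_0\cdots e_N$ divided by two finite determinants which tend to $W_1$. The stated rate follows from $e_n=O(n^{-4})$.

For general $\gamma$ we compare the true forms with those just solved. They agree in the shell. In the core $P$ is monotonic in $x$, by Eq.~(\ref{P}) and $\lambda P<1$. The functions $PC$ and $dQ/dx$ are fractional linear in $P$ and so are also monotonic, and therefore so is $Q/x$. It follows that $Q/x$ lies between 1 and $Q_0$, $P^3$ between 1 and $P_0^3$, and $PC$ between 1 and $P_0C_0$. The first two statements bound the ratio of the two forms $\hat K$. The third bounds the ratio of the two forms $\hat M$, since the integrand in the core can be written as
\[
C(u-Pv)^2+\frac{1-\lambda}\lambda Pv^2=(1-\lambda)u^2+\frac{PC}\lambda(v-\lambda u)^2 .
\]
Both problems have the same zero modes, namely the two constants at $l=0$. The min-max principle now gives Eq.~(\ref{bounds}).

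\section{Calculation of the frequency expansions}

\subsection{Error estimate}

For $E>0$ define $\|\psi\|_E^2=K[\psi]+EM[\psi]$. With this norm the form $EM$ defines a compact self-adjoint operator $T$, whose eigenvalues are $E/(\Omega^2+E)$. Consider a family of problems in which one simple eigenvalue has $\Omega^2/E\to1$, while this ratio stays away from 1 for all the others. Suppose that a trial pair $w$ satisfies
\begin{equation}
|K(w,\psi)-EM(w,\psi)|\le\delta\,\|w\|_E\|\psi\|_E\quad\mbox{for all }\psi, \label{res}
\end{equation}
with $\delta\to0$. Then $\|(1-2T)w\|_E\le\delta\|w\|_E$. The mean of $T$ in the state $w$ therefore tends to $\frac12$, and its variance is $O(\delta^2)$. The Kato-Temple inequality \cite{kato} bounds the distance from the mean to the isolated eigenvalue by the variance divided by the distance from the mean to the rest of the spectrum. Hence
\begin{equation}
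\Omega^2=\frac{K[w]}{M[w]}\,\big[1+O(\delta^2)\big]. \label{kt}
\end{equation}

\subsection{Counting the surface modes}

Cut the radial axis at a small fixed distance on either side of each shell boundary. Free conditions at the cuts lower all eigenvalues, and vanishing conditions raise them. Away from the shell boundaries the centrifugal term gives $M=O(l^{-2})K$. Only the cells containing a boundary can therefore have eigenvalues of order $l$.

Let $u$ be an eigenfunction of such a cell, with free conditions and $\Omega^2=O(l)$. For a fixed smooth function $\vartheta(r)$ vanishing near the shell boundary, testing the equation with $\vartheta^2u$ gives
\[
K[\vartheta u]=\Omega^2M[\vartheta u]+\sum_\sigma\int\frac{n_\sigma}{m_\sigma}\vartheta'^2u_\sigma^2\,d{\bf r}.
\]
The first term on the right is $O(l^{-1})K[\vartheta u]$. The second is $O(l^{-2})$ times the part of $K[u]$ on the support of $\vartheta$. Iterating with nested supports shows that the fraction of $K[u]$ near the cuts is $O(l^{-N})$ for every $N$. By the min-max principle the two kinds of condition then give the same eigenvalues to this accuracy. We may thus treat each cell separately, with vanishing conditions.

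In a cell put $y=sx$, taking $s=l$ at an interface, and $\hat r=r/R$. Then
\begin{equation}
K=\frac{|s|R}2\sum_\sigma\int\frac{n_\sigma}{m_\sigma}
\Big[4\hat r^3(\partial_yu_\sigma)^2+\frac{s+1}{s\hat r}u_\sigma^2\Big]dy,\qquad
M=\frac{R^3}{2|s|}\int u\cdot\chi u\;\hat r\,dy .
\end{equation}
Since $\chi_{\sigma\sigma}=O(n_\sigma/|x|)$ for $x\ne0$, the region $|y|>\sqrt l$ contributes $O(l^{-3/2})K$ to $M$. A cutoff falling from 1 to 0 between $|y|=\sqrt l$ and $2\sqrt l$ increases $K$ at most by a factor $1+O(l^{-1/2})$. The limits of the max-min values of $lM/K$ are therefore unchanged if we restrict the functions to $|y|<2\sqrt l$. In this region the coefficients may be replaced by their leading terms, with relative error $o(1)$. Functions of bounded support are dense, so the resulting eigenvalues converge to those on the infinite interval.

At an edge, the species which continues through it has $M=O(l^{-2})K$ by itself. It drops out by the triangle inequality for $M^{1/2}$. Using Eq.~(\ref{grad}), the limiting quotient for $\Omega^2/l$ is
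\begin{equation}
|\omega_e^2|\;\frac{\int_0^\infty y^\nu(4u'^2+u^2)\,dy}{2\nu\int_0^\infty y^{\nu-1}u^2\,dy}.
\end{equation}
Its eigenfunctions $e^{-y/2}L_n^{(\nu-1)}(y)$ are complete, and its eigenvalues $|\omega_e^2|(1+2n/\nu)$ are simple.

At an interface, the regular part of $\chi$ contributes $O(l^{-2})K$ to $M$ and drops out. The remaining form (\ref{atom}) has rank one, so exactly one value of $\Omega^2/l$ stays finite. Its eigenfunction is $u_\sigma=c_\sigma e^{-|y|/2}$ and its value is $\omega_i^2$.

This proves completeness, and it supplies in each cell the isolation needed for Eq.~(\ref{kt}). The trial functions below are powers $\hat r^{\,l}$ or $\hat r^{-l-1}$, which decay exponentially in $|y|$, times polynomials in $y$ with bounded coefficients, up to an overall factor. In their norms each factor $x$ therefore counts as $l^{-1}$ and each gradient as $l$. Cutting them off at the ends of the cell causes exponentially small errors. At an edge facing the vacuum $Z_n^{(\nu)}$ solves the equation exactly, which proves Eq.~(\ref{s1}).

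\subsection{Bosonic edge inside the Fermi cloud}

On the mixed side Eq.~(\ref{P}) gives $P=1+\tau x+O(\rho^2x^2)$. Hence
\[
C=1+a_2x+O(\rho^2x^2),\qquad Q/x=1+\tfrac12(a_1+a_2)x+O(\rho^2x^2).
\]
We drop the index $n$, rescale $Z$ and $\Phi$ so that $\int_bZ^2=1$, and write $\|\cdot\|$ for the $L^2$ norm. We take $E=\omega_*^2\eps$ and the trial pair
\[
w=(Z,v),\qquad v=-\beta\lambda\eps\,\Phi .
\]
For a test pair $(\psi,\varphi)$ the leading terms of $\hat K-\eps\hat M$ cancel, by Eq.~(\ref{free}) and the Poisson equation for $\Phi$. The remainder is
\begin{align}
{\cal R}={}&\int_b\Big\{\tfrac12(Q-x)\nabla Z\cdot\nabla\psi-\eps\,[(C-1)Z-CPv]\,\psi
+\eps\,[(CP-1)Z-CP^2v]\,\varphi\Big\}\nonumber\\
&+\int\Big\{\frac{P^3-1}{\beta\lambda}\nabla v\cdot\nabla\varphi-\eps\,\frac{1-\lambda}\lambda Pv\varphi\Big\}.
\end{align}
We give the test pair the same $E$-norm as $w$ and consider the two limits in turn.

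{\it Large $l$.} Here $\||x|^{1/2}\nabla\psi\|$ and $\|\nabla\varphi\|$ are $O(l^{1/2})$, $\|\psi\|=O(1)$ and $\|\varphi\|=O(l^{-1/2})$. Moreover $\eps=O(l)$ and $\|v\|=O(l^{-1})$. Every term of $\cal R$ is then $O(1)$, whereas $|\hat K[w]|$ is of order $l$. Thus Eq.~(\ref{res}) holds with $\delta$ of order $l^{-1}$.

{\it Small $\rho$.} In units of $R$, the radius $R_f$ is of order $\rho^{-1/2}$. On the ball $r<R_f/2$ the function $P$ is bounded below, and Hardy's inequality gives
\[
\|\varphi/r\|\le{\rm const}\,\big(\|\nabla\varphi\|+\|\varphi\|/R_f\big)=O(\rho^{1/2}).
\]
Dropping the fermionic amplitude from the first integral in Eq.~(\ref{Mhat}) therefore changes $\hat M$ by $O(\rho^{1/2})(\hat K+\hat M)$. In the core, $C$, $Q/x$ and $P/(1+\rho x)^{1/2}$ are all $1+O(\rho)$. By the min-max principle the spectrum tends to that of two independent clouds, $\{\omega_*^2\eps_n\}\cup\{\omega_f^2\eps_{n'}^{(3/2)}\}$. The non-resonance assumption then provides the required isolation.

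The terms of $\cal R$ inside the core are $O(\rho)$. Outside the core $v$ vanishes unless $n=0$. In that case $l\ge1$, so that $v=O(\rho r^{-2})$, and we cut $v$ off smoothly between $R_f/4$ and $R_f/2$. Since $P^3-1=O(\rho r^2)$, the outer terms are bounded by a multiple of
\[
\|r^2\nabla v\|\,\|\nabla\varphi\|+\|rv\|\,\|\varphi/r\|=O(\rho^{5/4}).
\]
The cutoff adds $O(\rho^{5/4})$ to $\cal R$ and $O(\rho^{5/2})$ to $\hat K[w]$. Thus Eq.~(\ref{res}) holds with $\delta$ of order $\rho$. We note also that $\int(1+r^2)|\nabla v|^2$ and $\int v^2$ are $O(\rho^2)$.

In both limits Eqs.~(\ref{mom}) and (\ref{back}) give, with relative errors $O(\delta^2)$,
\begin{align}
\hat K[w]&=\eps+\frac{a_1+a_2}2\Big[\big(\eps-\tfrac52\big)\bar x+1\Big]+\frac{\beta\lambda\eps^2}{2(\alpha^2-1)},\\
\hat M[w]&=1+a_2\bar x+\frac{\beta\lambda\eps}{\alpha^2-1}.
\end{align}
By Eq.~(\ref{kt}) their ratio yields Eq.~(\ref{small}). For large $l$ it yields Eq.~(\ref{s2}), because $\bar x=O(l^{-1})$ while $\eps\bar x$ and $\eps^2/(\alpha^2-1)$ both equal $(2n+1)^2+O(l^{-1})$.

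\subsection{Fermionic edge inside the condensate}

Here $An_f^{2/3}-(f^2/g)n_f=(1-\gamma)V_f(R)\,x$, and $\chi_{ff}$ is exactly proportional to $dn_f/dx$. Therefore
\[
n_f\propto|x|^{3/2}\big[1+\kappa|x|^{1/2}+O(x)\big],\qquad
\chi_{ff}\propto|x|^{1/2}\big[1+\tfrac43\kappa|x|^{1/2}+O(x)\big].
\]
Take $w=(0,Z_n^{(3/2)})$ and $E=(1-\gamma)\omega_f^2\eps_n^{(3/2)}$. By Eq.~(\ref{free}), fermionic test functions contribute $O(l^{-1/2})$ to $\delta$. For $n=0$ this contribution vanishes by Eq.~(\ref{grad}). For a bosonic test function $\psi$ we have $\|\psi\|=O(l^{-1})K[\psi]^{1/2}$, while $\|\chi_{bf}w_f\|=O(l^{-3/4})K[w]^{1/2}$. Since $E=O(l)$, it contributes $O(l^{-3/4})$. The error in Eq.~(\ref{kt}) is thus $O(1)$ in general and $O(l^{-1/2})$ for $n=0$.

Writing $w_f=r^s\phi$ and integrating by parts, we find
\[
\frac{K[w]}{M[w]}=(1-\gamma)\omega_f^2s+\frac{\int n_f\phi'^2r^{2s+2}dr}{m_f\int\chi_{ff}\phi^2r^{2s+2}dr}.
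\]
The last term vanishes for $n=0$. In general it equals
\[
\frac43|1-\gamma|\,\omega_f^2\,l\;
\frac{\int_0^\infty y^{3/2}\big(1+\kappa\sqrt{y/l}\big)L'^2e^{-y}dy}
{\int_0^\infty y^{1/2}\big(1+\frac43\kappa\sqrt{y/l}\big)L^2e^{-y}dy}+O(1).
\]
At $\kappa=0$ the denominator is $\Gamma(n+\frac32)/n!$ and the numerator is $n$ times as large. Expanding in $l^{-1/2}$ gives Eq.~(\ref{s3}).

\subsection{Interface}

Take $w_\sigma=c_\sigma\hat r^s$, now with $s=l$ inside and $s=-l-1$ outside, and $E=l\omega_i^2$. Integration by parts and Eq.~(\ref{grad}) give
\begin{align*}
K(w,\psi)&=\sum_\sigma\frac1{m_\sigma}\Big\{Rc_\sigma\big[l\,n_\sigma^-+(l+1)n_\sigma^+\big]\psi_\sigma(R)
+\int s\,(\chi k)_\sigma w_\sigma\psi_\sigma\,r^2dr\Big\},\\
M(w,\psi)&=\frac R{\omega_i^2}\,\Delta\cdot\psi(R)+\int w\cdot\chi\psi\;r^2dr ,
\end{align*}
where only the regular part of $\chi$ appears under the integrals. The boundary terms of order $l$ cancel in $K-EM$. The remainder is $O(|\psi(R)|+l^{1/2}\|\psi\|)=O(l^{-1/2})K[\psi]^{1/2}$. Since $K[w]$ is of order $l$, Eq.~(\ref{res}) holds with $\delta$ of order $l^{-1}$.

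We finally set $\psi=w$. On either side of the interface, the integral of $\hat r^{2s}r^2$ against a smooth function equals $R^3/2l$ times its boundary value, up to $O(l^{-2})$. Equation (\ref{kt}) then gives Eq.~(\ref{s4}).

\end{document}
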